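\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}

\title[A Gap Theorem for the Green--Lazarsfeld Index]{A Sharp Gap Theorem for the Green--Lazarsfeld Index of Parametrized Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greif and McCullough showed that the toric ideal of a bipartite graph has a linear resolution as soon as the first four steps are linear. We show that this is an instance of a general phenomenon. Let $I$ be the ideal of relations among any number of forms of degree $d$, in any number of variables, over any field. If the resolution of $I$ is linear for $\max\{6,3d-2\}$ steps, then it is linear. The bound is optimal for every $d\ge2$. In characteristic zero the same holds for every projective variety in which two general points are joined by a rational curve of degree at most $d$. For squarefree monomials of any degree four steps suffice, so the theorem of Greif and McCullough extends to all uniform hypergraphs.
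\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $f_0,\ldots,f_n\in k[t_0,\ldots,t_m]$ be linearly independent forms of degree $d$. Write $k[f_0,\ldots,f_n]=S/I$, where $S=k[x_0,\ldots,x_n]$ is standard graded. Algebras of this kind include the edge rings of graphs and uniform hypergraphs, all standard graded toric rings, and the special fiber rings of ideals generated in one degree. Geometrically, they are the coordinate rings of unirational projective varieties.

The ideal $I$ satisfies the Green--Lazarsfeld condition $\mathbf N_{2,p}$ if it is generated by quadrics and its resolution is linear for $p$ steps. The supremum of such $p$ is the \emph{index} of $I$, and it is infinite exactly when the resolution is linear. Greif and McCullough found that for bipartite graphs the index takes no finite value larger than $3$.

\begin{thm}[{\cite[Theorem 1.2(4)]{GM}}]\label{GMthm}
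For a bipartite graph $G$ without vertices of degree less than $2$, the following are equivalent:
\begin{enumerate}
\item The toric edge ideal $I_G$ satisfies $\mathbf N_{2,4}$.
\item $I_G$ has a linear resolution.
\item $G=K_{2,s}$ for some $s$.
\end{enumerate}
\end{thm}

There is no such gap for arbitrary prime ideals, since an elliptic normal curve of degree $\delta$ has index $\delta-3$. The general result, due to Eisenbud, Green, Hulek and Popescu \cite{EGHP1}, is that a reduced scheme satisfying $\mathbf N_{2,p}$ with $p$ equal to its codimension has a linear resolution. Better bounds are known for particular families. Ottaviani and Paoletti \cite{OP} showed that the Veronese variety $v_d(\P^m)$ has index at most $3d-3$ when $d\ge3$ and $m\ge2$; see \cite{BCR} for arbitrary characteristic. For Segre--Veronese and Pl\"ucker embeddings, rational surfaces and certain Fano varieties, see \cite{EGHP1,GP}.

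Our main theorem gives a bound that depends only on $d$. It needs no hypothesis of smoothness, normality or symmetry, and the linear system may be incomplete. Set
\[p(d)=\max\{6,\,3d-2\}.\]

\begin{thm}\label{main}
Let $I$ be the ideal of relations among linearly independent forms of degree $d$ over a field $k$.
\begin{enumerate}
\item If $I$ satisfies $\mathbf N_{2,p(d)}$, then $I$ has a linear resolution.
\item For every $d\ge2$ and every $k$, statement (1) fails with $p(d)-1$ in place of $p(d)$.
\item Suppose the forms are squarefree monomials. Then $I$ satisfies $\mathbf N_{2,4}$ if and only if it has a linear resolution, if and only if it is zero or is generated by the $2\times2$ minors of a $2\times s$ matrix of distinct variables.
\end{enumerate}
\end{thm}

\noindent The three parts are Theorem~\ref{param}, Remark~\ref{sharp} and Theorem~\ref{hyper}. For $d\ge 3$, part (1) says that the Ottaviani--Paoletti bound holds for \emph{every} subalgebra of a Veronese ring generated in degree one, unless its resolution is linear. In characteristic zero a parametrization is not needed.

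\begin{thm}\label{RC}
Let $X\subseteq\P^n$ be a nondegenerate variety over an algebraically closed field of characteristic zero. Suppose that two general points of $X$ are joined by a rational curve of degree at most $d$. If $X$ satisfies $\mathbf N_{2,p(d)}$, then $X$ is a variety of minimal degree.
\end{thm}

Dependent points as an obstruction to linear syzygies go back to Green and Lazarsfeld, and they were used in \cite{EGHP1} to bound the index of specific varieties. An elliptic curve of degree $3d$ on $X$ supplies such points. The difficulty for an arbitrary $X$ is that the span of the curve may meet $X$ in something larger. We show that if this happens for a sufficiently mobile family of elliptic curves, then $X$ itself has minimal degree.

Section~\ref{pre} fixes notation and states the results we quote. Section~\ref{obstruct} develops the obstructions to $\mathbf N_{2,p}$, and Section~\ref{lines} treats varieties with many lines. Parts (1) and (2) of Theorem~\ref{main} are proved in Section~\ref{results}, part (3) in Section~\ref{sec:hyper}, and Theorem~\ref{RC} in Section~\ref{sec:RC}.

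\section{Preliminaries}\label{pre}

Betti numbers are unchanged by field extension, so from now on $k$ is algebraically closed. Varieties are reduced and irreducible, and $\spn Y$ is the linear span of $Y$. Throughout, $X\subseteq\P^n$ is a nondegenerate variety with ideal $I\subset S$.

\subsection{Green--Lazarsfeld Conditions}
We say that $X$, or $I$, satisfies $\mathbf N_{2,p}$ if $\beta_{i,j}(S/I)=0$ for $1\le i\le p$ and $j>i+1$. The condition $\mathbf N_p$ of \cite{GM} is $\mathbf N_{2,p}$ together with normality.

\begin{thm}[{\cite[Theorem 1.1]{EGHP1}}]\label{EGHP}
Suppose $X$ satisfies $\mathbf N_{2,p}$ and $\Lambda$ is a linear space of dimension at most $p$. If $X\cap\Lambda$ is finite, then it has length at most $\dim\Lambda+1$.
\end{thm}

\subsection{Varieties of Minimal Degree}\label{mindeg}
Every projective variety $Y$ satisfies $\deg Y\ge\codim(Y,\spn Y)+1$, and $Y$ has \textbf{minimal degree} if equality holds. This happens if and only if the ideal of $Y$ in $\spn Y$ satisfies $\mathbf N_{2,p}$ for all $p$ \cite{EG}, which is what we mean by a linear resolution. By the theorem of del Pezzo and Bertini, valid in every characteristic \cite{EH}, such a $Y$ is a linear space, a quadric, a rational normal scroll (possibly singular), or a \textbf{Veronese cone}. The last term means a cone over $v_2(\P^2)\subset\P^5$ whose vertex is a possibly empty linear space. All of these varieties are projectively normal.

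We use two elementary facts about a Veronese cone $Y$. Any two points off the vertex lie on a line or an irreducible conic in $Y$. If $x\in Y$ is off the vertex, then projection from the tangent space $T_xY$ maps $Y$ onto a conic.

\subsection{Lines and Tangent Spaces}\label{tangent}
Suppose that $I$ is generated by quadrics $q_1,\ldots,q_\mu$, and write $q(x,y)=q(x+y)-q(x)-q(y)$. For $x,y\in X$, write $x\sim y$ if $q_i(x,y)=0$ for all $i$. Equivalently, $x=y$ or the line through $x$ and $y$ lies in $X$. The embedded tangent space $T_xX$ is defined by the linear forms $q_i(x,-)$, so $X\cap T_xX=\{y\in X: x\sim y\}$. Projection from $T_xX$ is the map
\[\pi_x(y)=(q_1(x,y):\cdots:q_\mu(x,y)).\]
If $x$ is a smooth point, then $\pi_x(X)$ spans a linear space of dimension $\codim X-1$.

Call $X$ \textbf{$d$-connected} if two general points lie in the image of a morphism $h:\P^1\to X$ with $\deg h^*\cO(1)\le d$. A variety parametrized by forms of degree $d$ is $d$-connected.

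The variety $X$ is a \textbf{cone} if some $z\in X$ satisfies $z\sim y$ for all $y\in X$. Then, in suitable coordinates, the $q_i$ omit a variable, so projection from $z$ preserves the Betti numbers. It also preserves $d$-connectedness and the existence of a parametrization by forms of degree $d$.

\section{Obstructions to Linear Syzygies}\label{obstruct}

We first remove the finiteness hypothesis from Theorem~\ref{EGHP}. For $p=\infty$ the next two statements follow from \cite[Theorem 2.2]{EGHP2}.

\begin{lem}\label{isolated}
Suppose $X$ satisfies $\mathbf N_{2,p}$ and $\dim\Lambda\le p$. Then the isolated points of $X\cap\Lambda$ are linearly independent.
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of isolated points and $Z$ the union of the other components. Suppose $\spn\Gamma$ meets $Z$, and choose $\Gamma'\subseteq\Gamma$ minimal such that $\spn{\Gamma'}$ meets $Z$. Then $\Gamma'$ is independent and has at least two points. The set $Z\cap\spn{\Gamma'}$ misses the hyperplane of $\spn{\Gamma'}$ spanned by all but one point of $\Gamma'$, so it is finite. Thus $X\cap\spn{\Gamma'}$ is finite and has more than $|\Gamma'|$ points, contrary to Theorem~\ref{EGHP}. Hence $X\cap\spn\Gamma=\Gamma$ as sets, and Theorem~\ref{EGHP} applies to $\spn\Gamma$.
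\end{proof}

\begin{thm}\label{component}
Suppose $X$ satisfies $\mathbf N_{2,p}$. Let $Y$ be an irreducible component of a linear section of $X$, with its reduced structure. If $\codim(Y,\spn Y)\le p$, then $Y$ has minimal degree. In particular, $X$ has minimal degree if $\codim X\le p$.
\end{thm}

\begin{proof}
Put $c=\codim(Y,\spn Y)$. The variety $Y$ is a component of $X\cap\spn Y$. A general $c$-plane $\Lambda\subseteq\spn Y$ meets $Y$ in $\deg Y$ distinct points, none of them on another component. These points are isolated in $X\cap\Lambda$, so $\deg Y\le c+1$ by Lemma~\ref{isolated}.
\end{proof}

\begin{lem}\label{elliptic}
Suppose $X$ satisfies $\mathbf N_{2,p}$. Let $E$ be a smooth projective curve of genus one and $g:E\to X$ a morphism with $\deg g^*\cO(1)\le p+2$. Assume that only finitely many pairs $a\ne b$ in $E$ satisfy $g(a)\sim g(b)$. Then there is a Veronese cone $Y$ with $g(E)\subset Y\subseteq X$ and $\spn Y=\spn{g(E)}$.
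\end{lem}

\begin{proof}
Put $\delta=\deg g^*\cO(1)$ and $C=g(E)$. Then $\dim\spn C\le\delta-1$ by Riemann--Roch. A component $Y$ of $X\cap\spn C$ containing $C$ has codimension at most $\delta-2\le p$ in $\spn C$, so it has minimal degree. The hypothesis shows that $Y$ is not a linear space.

Suppose $Y$ is a scroll, possibly of dimension one. The curve $C$ is not contained in the vertex, so the ruling induces a map $E\to\P^1$. A generically injective map of curves is purely inseparable and preserves the genus. Hence infinitely many pairs $a\neq b$ are sent to a common ruling, and these satisfy $g(a)\sim g(b)$, a contradiction.

Suppose $Y$ is a quadric $q=0$ in $\spn C$. For all but finitely many $a$, the section $q(g(a),g(-))$ of $g^*\cO(1)$ vanishes only at $a$, so $g^*\cO(1)\cong\cO(\delta a)$. On a curve of genus one this can hold for only finitely many $a$. Thus $Y$ is a Veronese cone.
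\end{proof}

\section{A Result on Varieties with Many Lines}\label{lines}

Lemma~\ref{elliptic} is of no use when the lines through a general point of $X$ sweep out a divisor. We treat that case here. The division into cases below is a characteristic-free substitute for B.~Segre's classification of such varieties \cite{Se}.

\begin{thm}\label{manylines}
Let $X$ be $d$-connected of dimension $r$ and satisfy $\mathbf N_{2,p}$ with $p\ge\max\{4,2d\}$. If $\dim(X\cap T_xX)\ge r-1$ for general $x\in X$, then $X$ has minimal degree.
\end{thm}

\begin{proof}
If $r=1$, then $n\le d$ and Theorem~\ref{component} applies. So assume that $r\ge2$ and $X$ is not linear. For general $x$, the set $X\cap T_xX$ is a proper subset of $T_xX\cong\P^r$, cut out by quadrics, and is a union of lines through $x$. It therefore contains a prime divisor $D$ of $X$ of degree at most $2$ which is a cone with vertex $x$.

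Choose an irreducible family of such pairs $(D,x)$ that dominates $X$. After shrinking it, the divisors that occur are parametrized by a subvariety $B$ of the Hilbert scheme. Let $\cD\subseteq B\times X$ be the universal divisor, with fibers $D_b$. It is irreducible of dimension $\dim B+r-1$, and the projection $\nu:\cD\to X$ is dominant.

\medskip\noindent\textbf{Case 1:} \emph{$\nu$ is not generically injective.}

Over an open subset of $X$ where $\nu$ is flat, choose a component $Z$ of $\cD\times_X\cD$ other than the diagonal. It dominates $\cD$ and has dimension $2\dim B+r-2$. Its fiber over $(b,b')$ lies in $D_b\cap D_{b'}$, which has dimension at most $r-2$ if $b\ne b'$. So $Z$ dominates $B\times B$ with general fibers of dimension $r-2$. For general $b$, these fibers sweep out a dense subset of $D_b$ as $b'$ varies.

Consequently, for general $b,b_1,b_2,b_3$, the union $D_{b_1}\cup D_{b_2}\cup D_{b_3}$ contains three distinct prime divisors of $D_b$. Since $\deg D_b\le2$, these span $\spn{D_b}$. Letting $b$ vary, we see that the three spaces $\spn{D_{b_i}}$ span $\P^n$. They have dimension at most $r$ and meet pairwise in dimension at least $r-2$. Hence $n\le r+4$, and Theorem~\ref{component} applies.

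\medskip\noindent\textbf{Case 2:} \emph{$\nu$ is generically injective.}

Now $\dim B=1$, and our pairs $(D,x)$ are dense in $\cD$. So a general $D_b$ is a cone with vertex at its general point, and is thus linear. Replace $B$ by the normalization of the corresponding complete curve in the Grassmannian. We obtain a subbundle $\cV\subseteq\cO_B^{n+1}$ of rank $r$ and a surjective, generically injective morphism $\nu:\P(\cV)\to X$, where $\P(\cV)$ is the bundle of lines in $\cV$.

At a general $b$, the derivative of the map to the Grassmannian is a nonzero homomorphism $\cV_b\to k^{n+1}/\cV_b$, and $d\nu$ is injective off its kernel. So $\nu$ is separable, and hence birational. Let $U\subseteq X$ be a dense open set over which it is an isomorphism.

A rational curve of degree at most $d$ through two general points of $X$ lifts to $\P(\cV)$. This gives a nonconstant map $\rho:\P^1\to B$ and a subbundle $\cO(-d')\subseteq\rho^*\cV$ with $d'\le d$. Thus $B\cong\P^1$ and $\cV=\bigoplus\cO(-a_i)$ with $a_i\ge0$. Because the curve contains a general point, $\cO(-d')$ maps nontrivially to every summand. Therefore $a_i\le d$ for all $i$.

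The linear forms on $\P^n$ give a subspace $V\subseteq H^0(\cV^\vee)$. Since $h^0(\cV^\vee)=\deg X+r$, it suffices to prove that $V=H^0(\cV^\vee)$. Let $\xi$ be a linear functional on $H^0(\cV^\vee)$ that vanishes on $V$. Choose a point $z\in\nu^{-1}(U)$, lying over $b_*$, and $d+1$ further distinct points $b_0,\ldots,b_d\in B$. A section of $\cV^\vee$ is determined by its values at $b_0,\ldots,b_d$, so
\[\xi(s)=\sum_{j=0}^d\langle s(b_j),\xi_j\rangle\qquad\text{for some }\xi_j\in\cV_{b_j}.\]
Every summand of $\cV(2d+1)$ has degree at least $d+1$. After trivializing $\cO(2d+1)$ at our $d+2$ points, we can therefore find $\sigma\in H^0(\cV(2d+1))$ such that $\sigma(b_j)=\xi_j$ and $\sigma(b_*)$ spans $z$. Then $\xi$ factors through the map $H^0(\cV^\vee)\to H^0(\cO(2d+1))$ given by $\sigma$.

Let $\Lambda\subseteq\P^n$ be the span of the values of $\sigma$, so $\dim\Lambda\le2d+1$. Let $\cW\subseteq\cV$ be the subbundle with $\P(\cW_b)=\P(\cV_b)\cap\Lambda$ for general $b$, and put $Y=\nu(\P(\cW))$. Then $\sigma$ is a section of $\cW(2d+1)$, so $Y$ spans $\Lambda$ and $z\in\P(\cW)$. It follows that $\P(\cW)\to Y$ is birational and that $Y$ lies in no single $\P(\cV_b)$. Since $X\cap\Lambda$ is the union of $Y$ and finitely many spaces $\P(\cV_b)\cap\Lambda$, the variety $Y$ is a component of $X\cap\Lambda$. Its codimension in $\Lambda$ is at most $2d$, so Theorem~\ref{component} gives
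\[\dim\Lambda+1=\deg Y+\dim Y=h^0(\cW^\vee).\]
Thus $V\to H^0(\cW^\vee)$ is surjective. But $\xi$ factors through $H^0(\cW^\vee)$ and vanishes on $V$. Hence $\xi=0$.
\end{proof}

\section{Main Results}\label{results}

By Section~\ref{tangent} and Theorem~\ref{manylines}, it remains to study varieties defined by quadrics for which
\begin{equation}\tag{$*$}
X\text{ is not a cone, and }\dim(X\cap T_xX)\le\dim X-2\text{ for general }x\in X.
\end{equation}
Let $M$ be a smooth variety and $\varphi:M\to X$ a dominant morphism. Put
\[\Sigma=\{(u,v)\in M^2:\varphi(u)\sim\varphi(v)\},\qquad
\psi_u(v)=\pi_{\varphi(u)}(\varphi(v))\quad\text{for }(u,v)\notin\Sigma.\]

\begin{lem}\label{codim}
If $(*)$ holds, then $\Sigma$ has codimension at least $2$ in $M^2$.
\end{lem}

\begin{proof}
Suppose $\Sigma$ contains a prime divisor $D$. If $D$ fails to dominate one of the factors, then it has the form $M\times D'$ or $D'\times M$, and $X$ is a cone. Otherwise, both coordinates of a general point of $D$ lie in the open set where the fibers of $\varphi$ have dimension $\dim M-\dim X$. The image of $D$ in $X^2$ then has dimension at least $2\dim X-1$ and dominates the first factor. This contradicts $(*)$.
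\end{proof}

An \textbf{elliptic family of degree $\delta$} consists of a smooth projective family $\cE\to B$ of curves of genus one over a variety, and a morphism $F:\cE\to M$ such that $(\varphi F)^*\cO(1)$ has degree $\delta$ on the fibers. Let $\cE^{(j)}$ be the variety of ordered $j$-tuples of distinct points in a fiber, and let $\ev_j:\cE^{(j)}\to M^j$ be the evaluation map. The family is \textbf{$j$-free} if $\ev_j$ is flat. In that case, for a general fiber $E$, the preimage of a given locally closed set of codimension at least $2$ meets $E^{(j)}$ in dimension at most $j-2$.

\begin{prop}\label{family}
Suppose $X$ satisfies $(*)$ and $\mathbf N_{2,p}$ with $p\ge3$, and is not of minimal degree. Consider a $2$-free elliptic family of degree at most $p+2$ with $\ev_3$ dominant, and let $E$ be a general fiber.
\begin{enumerate}
\item The curve $\varphi F(E)$ lies on a Veronese cone in $X$ and is not contained in its vertex. For general $a\in E$, the map $\psi_{F(a)}\circ F$ sends $E$ into a conic or a line.
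\item For general $u\in M$, the image of $\psi_u$ has dimension at least $2$.
\item There is a locally closed set $\Omega\subset M^3$ of codimension at least $2$, consisting of triples with $\psi_u(v)=\psi_u(w)$, such that $\ev_3^{-1}(\Omega)\cap E^{(3)}$ has dimension at least $2$.
\end{enumerate}
In particular, the family is not $3$-free.
\end{prop}

\begin{proof}
(1) By Lemma~\ref{codim} and $2$-freeness, Lemma~\ref{elliptic} applies to $\varphi F|_E$ and gives a Veronese cone $Y$. For $x=\varphi F(a)$ we have $T_xY\subseteq T_xX$. So on $Y$ the map $\pi_x$ factors linearly through projection from $T_xY$, whose image is a conic.

(2) Suppose $\pi_x(X)$ is a point or a curve for general $x$. If it is a curve, then $\psi_u(v)\ne\psi_u(w)$ for a general triple. Since $\ev_3$ is dominant, $\psi_{F(a)}\circ F$ is then nonconstant on $E$, and its image is dense in $\pi_x(X)$. By (1), in either case $\pi_x(X)$ spans at most a plane. Hence $\codim X\le3$, and $X$ has minimal degree by Theorem~\ref{component}, a contradiction.

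(3) By (2), there is a dense open set $U\subseteq M^2\setminus\Sigma$ on which all fibers of the map $(u,v)\mapsto(u,\psi_u(v))$ have dimension at most $\dim M-2$. Put
\[\Omega=\{(u,v,w):(u,v)\in U,\ (u,w)\in U,\ \psi_u(v)=\psi_u(w)\}.\]
Projecting to $(u,v)$ shows that $\Omega$ has codimension at least $2$. For general $a\in E$, we have $(F(a),F(b))\in U$ for all but finitely many $b\in E$. By (1), the map $\psi_{F(a)}\circ F$ sends $E$ to a rational curve or a point, so it identifies infinitely many pairs $b\ne c$. This gives the required two-dimensional set of triples.
\end{proof}

\begin{thm}\label{param}
Let $X$ be parametrized by forms of degree $d$. If $X$ satisfies $\mathbf N_{2,p(d)}$, then $X$ has minimal degree.
\end{thm}

\begin{proof}
Take a counterexample $f=(f_0,\ldots,f_n)$ with $d$ minimal, and then with $n$ minimal. Since $p(d)$ is nondecreasing, the $f_i$ have no common factor and $X$ is not a cone. In characteristic $\ell>0$, the $f_i$ are not all $\ell$th powers, because taking $\ell$th roots changes $I$ only by an automorphism of $k$. Since $p(d)\ge\max\{4,2d\}$, Theorem~\ref{manylines} shows that $(*)$ holds. In particular $m\ge\dim X\ge2$.

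Let $M\subseteq\P^m$ be the complement of the base locus, which has codimension at least $2$, and let $\varphi:M\to X$ be given by $f$. A smooth curve $E_0\subset\P^m$ of genus one and degree $e$ defines an elliptic family of degree $ed$: take
\[B=\{\gamma\in\mathrm{PGL}_{m+1}:\gamma E_0\subset M\},\qquad \cE=B\times E_0,\qquad F(\gamma,a)=\gamma a.\]
The group is transitive on linearly independent $j$-tuples, and orbit maps are flat. So $\ev_j$ is flat on the locus of linearly independent tuples.

\medskip\noindent\textbf{Step 1:} \emph{For general $u$, the map $\psi_u$ is constant on general lines through $u$.}

Let $E_0$ be a plane cubic. The family is $2$-free of degree $3d\le p(d)+2$, and $\ev_3$ is flat on noncollinear triples. So Proposition~\ref{family} applies, and the set in part (3) must contain a dense subset of the irreducible surface of collinear triples in $E^{(3)}$. The group is also transitive on triples of distinct collinear points. Hence $\psi_u(v)=\psi_u(w)$ for a general collinear triple $(u,v,w)$.

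\medskip\noindent\textbf{Step 2:} \emph{We have $m\ge3$ and $d\le2$.}

Regard $u$ and $v$ as vectors and set $\Theta_i(u,v)=q_i(f(u),f(v))$. For general $u$, the forms $\Theta_i(u,-)$ of degree $d$ define $\psi_u$, and they have no common factor by Lemma~\ref{codim}. A representation of a rational map by coprime forms is unique up to a scalar. So by Step~1 they are forms on $k^{m+1}/ku$. They define a rational map $\overline\psi_u$ on $\P^{m-1}$ whose image has dimension at least $2$, by Proposition~\ref{family}(2). Thus $m\ge3$.

A general line $L\subset\P^{m-1}$ misses the base locus of $\overline\psi_u$. The restriction $\overline\psi_u|_L$ is generically injective, because the general fibers of $\overline\psi_u$ have codimension at least $2$. Moreover, $L$ is the projection of a general cubic of our family through $u$, so its image is a conic or a line by Proposition~\ref{family}(1). If $\overline\psi_u|_L$ is separable, it follows that $d\le2$.

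Suppose then that $d\ge3$, so that $k$ has characteristic $\ell>0$ and $\overline\psi_u|_L$ factors through Frobenius. The restrictions of the $\Theta_i(u,-)$ to $L$ are then $\ell$th powers. Differentiating along $L$ gives the identity
\[q_i(f(u),\partial_wf(v))=0\qquad\text{for all }u,v,w,\]
where $\partial_w$ is the directional derivative. We also have
\[q_i\bigl(f(v+tw)-f(v)\bigr)=-\Theta_i(v,v+tw)=-t^d\,\Theta_i(v,w),\]
and the coefficient of $t^2$ gives $q_i(\partial_wf(v))=0$. So a nonzero vector $\partial_wf(v)$ would be a vertex of $X$. Hence all partial derivatives of $f$ vanish, and the $f_i$ are $\ell$th powers. This was excluded.

\medskip\noindent\textbf{Step 3:} \emph{Conclusion.}

Let $E_0\subset\P^3\subseteq\P^m$ be an elliptic normal quartic. No three of its points are collinear, so its family is both $2$-free and $3$-free. Its degree is $4d\le8\le p(d)+2$. This contradicts Proposition~\ref{family}.
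\end{proof}

\begin{rmk}\label{sharp}
The bound is attained over every field. For $d\ge3$, the surface $v_d(\P^2)$ has index exactly $3d-3$ \cite[Theorem 4.7]{BCR}. The coordinate ring of $v_2(\P^3)$ is Gorenstein with $h$-vector $(1,6,1)$. By the symmetry of its resolution, only the last of its six steps is nonlinear, so its index is $5$.
\end{rmk}

\section{Linear Syzygies of Hypergraphs}\label{sec:hyper}

In this section the $f_i$ are squarefree monomials, so $I$ is the toric ideal of a uniform hypergraph. Let $A\subseteq\{0,1\}^{m+1}$ be the set of exponent vectors. Here we apply Theorem~\ref{component} to subtori in place of elliptic curves.

Let $\cA$ be the subspace of the algebra $\Q^A$ consisting of restrictions of affine functions. For $g,h\in\cA$, let $g*h$ be the class of $gh$ in $\Q^A/\cA$. A subspace of $\cA$ is \textbf{isotropic} if $*$ vanishes on it. An \textbf{idempotent} is an element $g\in\cA$ with values in $\{0,1\}$; it satisfies $g*g=0$. The idempotents span $\cA$.

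\begin{lem}\label{algebra}
If $I$ is generated by quadrics, then the subalgebra of $\Q^A$ generated by an isotropic subspace $\cP$ is contained in $\cA$, and so is isotropic.
\end{lem}

\begin{proof}
By hypothesis, $g\in\cA$ if and only if $g(a)+g(b)=g(a')+g(b')$ whenever $a+b=a'+b'$ in $A$. Fix such a relation. For $g\in\cP$ the equation holds for both $g$ and $g^2$, so $g(a)\in\{g(a'),g(b')\}$. A vector space is not a union of two proper subspaces. So, after possibly exchanging $a'$ and $b'$, we have $g(a)=g(a')$ and $g(b)=g(b')$ for all $g\in\cP$. These equalities persist in the algebra generated by $\cP$.
\end{proof}

\begin{lem}\label{local}
Suppose $I$ satisfies $\mathbf N_{2,4}$. Let $g_1,\ldots,g_s$ be idempotents, let $\Phi$ be the span of $1,g_1,\ldots,g_s$, and let $N$ be the number of nonempty fibers of $(g_1,\ldots,g_s):A\to\{0,1\}^s$. If $N-\dim\Phi\le4$, then $\Phi$ has an isotropic subspace of codimension at most $1$.
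\end{lem}

\begin{proof}
The coordinates of $\P^n$ are indexed by $A$. Let $\Lambda\cong\P^{N-1}$ be the space of points whose coordinates are constant on the fibers. Let $\Psi\supseteq\Phi$ be the space of functions in $\cA$ that are constant on the fibers. The points of $X$ with no zero coordinate form a torus $\mathbb T$, and $\mathbb T\cap\Lambda$ is a closed subgroup with rational cocharacter space $\Psi/\Q$.

The closure $Y$ of the identity component of this subgroup is a component of $X\cap\Lambda$. It is the toric variety of a configuration $A'$ of $N$ distinct points whose space of affine functions is $\Psi$. So $Y$ spans $\Lambda$ and has codimension $N-\dim\Psi\le4$ in it. By Theorem~\ref{component}, $Y$ has minimal degree.

In particular $Y$ is projectively normal. So, in the affine lattice it generates, $A'$ is the set of all lattice points of a polytope whose $h^*$-polynomial has degree at most $1$. By \cite[Theorem 2.5]{BN}, such a polytope is either an iterated pyramid over twice the unit triangle, or a Lawrence prism. The first is impossible: $A'$ maps affinely and injectively to $\{0,1\}^s$, so it has no three collinear points. A Lawrence prism has an affine projection with one-dimensional kernel that sends its lattice points onto the vertices of a simplex. The functions pulled back from these vertices form a subalgebra of codimension $1$ in $\Psi$. Intersect it with $\Phi$.
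\end{proof}

\begin{thm}\label{hyper}
If the $f_i$ are squarefree monomials and $I$ satisfies $\mathbf N_{2,4}$, then $I$ is zero or is generated by the $2\times2$ minors of a $2\times s$ matrix of distinct variables.
\end{thm}

\begin{proof}
Let $\cP$ be an isotropic subspace of maximal dimension. By Lemma~\ref{algebra} it is a subalgebra containing $1$, so it is spanned by the indicator functions $e_1,\ldots,e_t$ of the blocks of a partition of $A$. We claim that $\dim\cA/\cP\le1$. If not, choose idempotents $g,h$ that are linearly independent modulo $\cP$.

\medskip\noindent\textbf{Case 1:} $g*h\ne0$.

Let $e$ be any idempotent. Lemma~\ref{local} applies to $e,g,h$, because either $\dim\Phi=4$ and $N\le8$, or $\dim\Phi=3$ and $N\le4$. So the vector-valued quadratic form
\[\alpha\beta\,(e*g)+\alpha\gamma\,(e*h)+\beta\gamma\,(g*h)\]
is divisible by a nonzero linear form $\lambda(\alpha,\beta,\gamma)$. No square occurs in it, so $\lambda$ and the quotient involve disjoint sets of variables. If $\lambda$ involves two of the variables, their product does not occur. If it involves only one, the product of the other two does not occur. We conclude that $e*g=0$ or $e*h=0$.

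By maximality of $\cP$, there are $i,j$ with $e_i*g\ne0$ and $e_j*h\ne0$. Then $e_i*h=e_j*g=0$ and $i\ne j$. The idempotent $e=e_i+e_j$ violates the conclusion above.

\medskip\noindent\textbf{Case 2:} $g*h=0$.

The algebra generated by $g$ and $h$ lies in $\cA$. Replacing $g,h$ by two of its minimal idempotents that are independent modulo $\cP$, we may assume $gh=0$. Let $G$ be the span of $g$ and $h$, and define $\lambda_i:G\to\Q^A/\cA$ by $\lambda_i(g')=e_i*g'$.

For $i\ne j$, Lemma~\ref{local} applies to $e_i,e_j,g,h$, because either $\dim\Phi=5$ and $N\le9$, or $\dim\Phi=4$ and $N\le6$. Hence the bilinear expression $(\alpha e_i+\beta e_j)*(\gamma g+\delta h)$ is divisible by a linear form in $\alpha,\beta$ or by one in $\gamma,\delta$. That is, $\lambda_i$ and $\lambda_j$ are linearly dependent or have a common nonzero kernel vector.

If the $\lambda_i$ span a space of dimension at most $1$, then $\cP_0=\{e\in\cP:e*G=0\}$ has codimension at most $1$ in $\cP$. Then $\cP_0\oplus G$ is isotropic and larger than $\cP$. Otherwise, say $\lambda_1$ and $\lambda_2$ are independent, so that both have the same kernel $\Q g'$. Every nonzero $\lambda_i$ is independent of one of them, and so kills $g'$. Then $\cP\oplus\Q g'$ is isotropic. Both possibilities contradict maximality, and the claim follows.

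\medskip
By the claim, all differences of points in a common block are parallel to one vector. Parallel nonzero vectors with entries in $\{0,\pm1\}$ agree up to sign. So there is a fixed $w$ such that each block is a single point or a pair $\{a_i,a_i+w\}$. Since the $e_i$ are affine, there are no other relations than those among the pairs, and $I$ is generated by the $2\times2$ minors of the matrix with columns $(x_{a_i},x_{a_i+w})$.
\end{proof}

These minors have a linear Eagon--Northcott resolution, which completes the proof of Theorem~\ref{main}. The number $4$ is optimal, since $I_{K_{3,3}}$ has index $3$ \cite{GM}.

\section{Application to Rationally Connected Varieties}\label{sec:RC}

In this section $k$ has characteristic zero, and after extending it we may assume it is uncountable. Let $\varphi:M\to X$ be a projective resolution of singularities. We replace plane cubics by smoothings of polygons of rational curves. The smoothing technique is that of Koll\'ar, Miyaoka and Mori \cite{K}; see also \cite{Go} for free curves of positive genus.

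\begin{lem}\label{polygon}
Let $X$ be $d$-connected of dimension $r\ge1$, and let $j\ge3$. There is an elliptic family of degree at most $jd$ such that $\ev_j$ is dominant and $\ev_i$ is smooth for all $i<j$.
\end{lem}

\begin{proof}
Curves through general points of $X$ lift to $M$. So some component of $\Hom(\P^1,M)$, consisting of maps of degree at most $d$ over $X$, dominates $M^2$ under $h\mapsto(h(0),h(\infty))$. By generic smoothness, $h^*T_M$ is ample for its general member. Join $j$ general points of $M$ cyclically by such curves. This gives a morphism $h:E_0\to M$ from a cycle of $j$ copies of $\P^1$ such that $N=h^*T_M$ is ample on each component.

Let $D$ consist of one smooth point on each component. Then $N(-D)$ is globally generated on each component. So it has a locally free subsheaf $N'$ of rank $r$ that is trivial on each component and agrees with $N(-D)$ at the nodes. The bundle $N'$ is described by a monodromy matrix $\tau\in\mathrm{GL}_r$, and $H^1(N')\cong\operatorname{coker}(\tau-1)$. Moving one point of $D$ multiplies $\tau$ by an arbitrary nonzero scalar. Hence $H^1(N')=0$ for general $D$, and so $H^1(N(-D))=H^1(N)=0$.

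Take a smoothing $\mathcal C\to T$ of $E_0$ over a smooth curve. Since $H^1(N)=0$, the scheme $\Hom_T(\mathcal C,M\times T)$ is smooth over $T$ at $h$ \cite[II.1.7]{K}. By semicontinuity, it has a nonempty smooth irreducible open subset $B$ parametrizing maps $F:E\to M$ with $E$ smooth and $H^1(F^*T_M(-D))=0$ for some reduced divisor $D$ of degree $j$. This vanishing makes the differential of $\ev_j$ surjective at $D$, so $\ev_j$ is dominant.

Now let $D'$ be any reduced divisor of degree $i<j$ on $E$. If $H^1(F^*T_M(-D'))\ne0$, then Serre duality gives a nonzero map $F^*T_M\to\cO(D')$. Since $E$ has genus one, there is an injection $\cO(D')\to\cO(D)$. The composite contradicts $H^1(F^*T_M(-D))=0$. So the differential of $\ev_i$ is surjective everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RC}]
Suppose $X$ is not of minimal degree. By Section~\ref{tangent} we may assume it is not a cone, and then $(*)$ holds by Theorem~\ref{manylines}. Apply Proposition~\ref{family} to the family of Lemma~\ref{polygon} with $j=3$, whose degree is at most $3d\le p(d)+2$. By part (1), two general points of $X$ lie on a Veronese cone in $X$, off its vertex. So $X$ is $2$-connected by Section~\ref{mindeg}.

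Now use Lemma~\ref{polygon} again, with $d=2$ and $j=4$. It gives a family that is $2$-free and $3$-free, of degree at most $8\le p(d)+2$. This contradicts Proposition~\ref{family}.
\end{proof}

\begin{rmk}
We do not know whether Theorem~\ref{RC} holds in positive characteristic. Our results also do not classify the hypergraphs satisfying $\mathbf N_{2,2}$ or $\mathbf N_{2,3}$, and they do not address the questions on regularity discussed in \cite[Section 7]{GM}.
\end{rmk}

\end{document}
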